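\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathrm K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Thermodynamics of the band Toda lattice]{The volume of Hessenberg-type manifolds and the thermodynamics of the band Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using variables adapted to the Toda flow, we compute the volume of the manifolds of isospectral band matrices, real symmetric or Hermitian. For every bandwidth and a general potential, we deduce a large deviation principle for the spectrum of a random band matrix, jointly with all its Lyapunov exponents. The rate function is explicit. It has a single zero, which we describe by a nested thermodynamic Bethe ansatz. An explicit rate function was previously known for tridiagonal matrices.
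\end{abstract}
\maketitle

\section{Introduction}

The Toda equation $X'=[X,\pi_{\mathfrak k}X]$ preserves the spectrum and the bandwidth of a self-adjoint matrix. Here $\pi_{\mathfrak k}$ projects onto skew-adjoint matrices along the upper triangular ones with real diagonal. Band matrices with a given simple spectrum form a Hessenberg-type manifold. Mart\'inez Torres and Tomei \cite{MT}, extending Moser's variables for Jacobi matrices \cite{Mo}, cover these manifolds by dense charts in which the flow is linear.

This describes individual trajectories. For a long lattice one also wants to know what a typical point of phase space looks like, that is, how much volume each manifold carries. For Jacobi matrices the linearizing variables answer this question too. They lead to the $\beta$-ensembles \cite{DE} and from there to the thermodynamics of the Toda lattice \cite{Sp}. In this paper we answer it for every bandwidth.

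Let $\F$ be $\R$ or $\C$, and let $\beta=\dim_\R\F$. Lebesgue measure on $\C$ will be area divided by $\pi$, so that for both fields $t=|\zeta|^2$ sends $d\zeta/|\zeta|^\beta$ to $dt/t$. Fix $W\geq1$, let $n=NW$, and consider the self-adjoint $n\times n$ matrices $X$ over $\F$ with $X_{ij}=0$ for $|i-j|>W$. Such a matrix is tridiagonal in $W\times W$ blocks, and its subdiagonal blocks $B_1,\dots,B_{N-1}$ are upper triangular. Given \emph{pressures} $P_1,\dots,P_W>0$, set
\[
\mathsf w(B)=\prod_{j=1}^W|B_{jj}|^{\beta(P_j-1)},\qquad d_PX=\prod_{m=1}^{N-1}\mathsf w(B_m)\,dX .
\]
Let $V:\R\to\R$ be continuous, with $V(x)\asymp|x|^a$ at infinity for some $a>0$. The \emph{generalized Gibbs ensemble} is the probability measure
\begin{equation}\label{eq:gibbs}
Z_N^{-1}e^{-\tr V(X)}\,d_PX .
\end{equation}
For $P_j=1$ and quadratic $V$ this is the Gaussian band ensemble. For $P_j=W+1-j$ and quadratic $V$ it is, after block QR reduction, Wegner's orbital model with equal variances.

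Attach to $X$ two independent upper triangular blocks $B_0,B_N$, with law proportional to $\mathsf w(B)e^{-\tr B^*B}dB$. Using the corner block of the resolvent, define
\[
T(z)=\bigl(B_N\,[(z-X)^{-1}]_{N1}\,B_0\bigr)^{-1},\qquad \Gamma^T_k(z)=\frac1N\log\|{\wedge^k}T(z)\| .
\]
Thus $\Gamma_k^T$ is the sum of the $k$ largest finite-volume Lyapunov exponents at energy $z$. We shall see that $T$ is a polynomial of degree $N$, conserved by the Toda flow, whose determinant vanishes at the eigenvalues of $X$.

Write $\jp z=(1+|z|^2)^{1/2}$ and let $\sigma_0$ be normalized spherical area. Let $\cL_k\subset L^1(\sigma_0)$ consist of the subharmonic functions bounded above by $k\log\jp z+O(1)$. Then $\Gamma^T$ is a random point of $\cL=\cL_1\times\dots\times\cL_W$. For $\Gamma\in\cL$ put
\[
\gamma_k=\Gamma_k-\Gamma_{k-1},\qquad g_k=2(\gamma_k-\gamma_{k+1}),\qquad \Gamma_0=\gamma_{W+1}=0 .
\]
Equivalently $g=2A\Gamma$, where $A$ is the matrix of the positive definite form $x_1^2+\sum_{k=2}^W(x_k-x_{k-1})^2$.

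The rate function counts zeros of the $k\times k$ minors of $T$. They live in the following measure spaces $(Y_k,m_k)$.
\begin{itemize}
\item $Y_W=\R$, with length.
\item If $k<W$ and $\F=\C$, then $Y_k=\C$, with area divided by $\pi$.
\item If $k<W$ and $\F=\R$, then $Y_k=\R\cup\mathbb H$, with length on $\R$ and $4\pi$ times area on the upper half-plane $\mathbb H$.
\end{itemize}
For $u\in Y_k$ let $\deg u=[\F(u):\F]$, and let $[u]$ be $\delta_u$ or $\delta_u+\delta_{\bar u}$ according as $\deg u$ is $1$ or $2$. A density $\rho$ on $Y_k$ gives a measure $[\rho]=\int[u]\rho(u)\,dm_k(u)$ on $\C$. We write $\log*\mu$ for the function $\int\log|z-u|\,d\mu(u)$.

Call $\Gamma\in\cL$ \emph{admissible} if all $g_k\geq0$ almost everywhere on $\C$ and
\[
\Gamma_k=c_1+\dots+c_k+\log*[\rho_k].
\]
Here $c_j\in\R$, $\rho_k\ge0$, the measure $[\rho_k]$ has mass $k$ and finite logarithmic moment, and $\int V\rho_W\,dx<\infty$. The order of the pressures turns out to be immaterial, so we assume $P_1\leq\dots\leq P_W$ and put $p_j=P_j+j-1$. Define
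\begin{equation}\label{eq:S}
\cS(\Gamma)=\sum_{k=1}^W\int_{Y_k}\rho_k\log\frac{e\,g_k}{\rho_k}\,dm_k-\beta\sum_{j=1}^Wp_jc_j-\int_\R V\rho_W\,dx
\end{equation}
for admissible $\Gamma$, and $\cS(\Gamma)=-\infty$ otherwise. Our main result is the following.

\begin{theorem}\label{thm:ldp}
For both fields, every bandwidth $W$, and all $P$ and $V$ as above, the ensemble \eqref{eq:gibbs} has the following properties as $N\to\infty$.
\begin{enumerate}[(i)]
\item The free energy $\frac1N\log Z_N$ tends to $\max\cS$, and $\Gamma^T$ satisfies a large deviation principle in $\cL$ with speed $N$ and good rate function $\max\cS-\cS$.
\item The spectral measure $\frac1N\sum_i\delta_{\lambda_i}$ satisfies a large deviation principle in the weak topology, with speed $N$ and good rate function
\[
I(\mu)=\max\cS-\sup\{\cS(\Gamma):\ [\rho_W]=\mu\}.
\]
\item The functional $\cS$ is concave and has a unique maximizer $\Gamma^*$. Almost surely $\Gamma^T\to\Gamma^*$, and the spectral measure converges to $\rho_W^*\,dx$.
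\end{enumerate}
\end{theorem}

For full matrices the counterpart of (ii) is the theorem of Ben Arous and Guionnet \cite{BG}. For $W=1$ the thermodynamics was worked out by Spohn \cite{Sp} and Doyon \cite{Do}. Guionnet and Memin \cite{GM} then proved a large deviation principle, and Grava, Guionnet, Kozlowski and Little \cite{GGKL} obtained one directly in the separated variables of the periodic chain. We know of no earlier explicit rate function for any $W\ge2$, even for Gaussian entries. The route of \cite{Sp,GM} passes through the eigenvalue density of \cite{DE}, whose block analogs are computed in \cite{RV} only for special parameters.

The first term of \eqref{eq:S} is a classical Yang--Yang entropy \cite{YY} with $W$ species of particles. The first $W-1$ species spread over the complex plane. Our second result solves the variational problem by a nested thermodynamic Bethe ansatz.

\begin{theorem}\label{thm:tba}
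Assume $P_1<\dots<P_W$.
\begin{enumerate}[(i)]
\item There are unique densities $\nu_k$ on $Y_k$ and constants $f_k$ such that, with $\Psi_k=\log*[\nu_k/\deg]$,
\begin{equation}\label{eq:tba}
\frac{\log\nu_k}{\deg}=2(A\Psi)_k-\delta_{kW}V-f_k,\qquad
\Psi_k=\frac\beta2(p_1+\dots+p_k)\log\jp z+O(1).
\end{equation}
\item We have $\max\cS=\sum_kkf_k$, and $\Gamma^*$ is the only admissible solution of the linear equations $\rho_k=\nu_kg_k$. In particular, on the real axis the inverse localization length is $\gamma_W^*=\rho_W^*/2\nu_W$.
\end{enumerate}
If some pressures coincide, then $\max\cS$ and $\Gamma^*$ are the limits, as $\varepsilon\downarrow0$, of those for $P_j^\varepsilon=P_j+\varepsilon(2j-W-1)$.
\end{theorem}

Both theorems start from an exact formula. The volume of the manifold with spectrum $\lambda$ is defined by
\[
\int f(\operatorname{spec}X)\,d_PX=\frac1{n!}\int_{\R^n}f\,\Vol_P\,d\lambda\qquad(f\text{ symmetric}).
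\]
Let $\cM_\lambda$ be the set of monic $W\times W$ matrix polynomials $M$ over $\F$, of degree $N$, with $\det M=\prod_i(z-\lambda_i)$. It carries the volume form $\omega_\lambda=dM/d(\det M)$, the quotient of the coordinate volume forms on coefficients. We use the same letter for the associated measure. Let $\K$ be $\mathrm O(W)$ or $\mathrm U(W)$. Let $r_j(\Pi)$ be the diagonal entries of the triangular Gram--Schmidt factor of a matrix $\Pi$, and consider the spherical function
\[
\phi_P(\Pi)=\int_\K\prod_jr_j(\Pi Q)^{\beta(P_j+j-W-1)}\,dQ .
\]

\begin{theorem}\label{thm:vol}
There is a constant $C_0>0$, independent of $N$, such that for almost every $\lambda$
\[
\Vol_P(\lambda)=C_0\int_{\cM_\lambda}\int_{\mathrm{GL}_W(\F)}\phi_P(\Pi)\prod_{i=1}^n2K_0(2\|R_i\|)\,d\Pi\,\omega_\lambda(dM).
\]
Here $R_i$ is the residue of $\Pi M(z)^{-1}$ at $\lambda_i$, $d\Pi$ is Lebesgue measure, and $K_0$ is the modified Bessel function.
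\end{theorem}

In Section \ref{sec:vol} we prove Theorem \ref{thm:vol} by integrating along the linear variables of the Toda flow. In Section \ref{sec:nested} the LU factorization of $T(z)$ provides coordinates in which $\omega_\lambda$ is a product measure. Each zero of a $k\times k$ minor comes with a conjugate variable, and Sections \ref{sec:upper} and \ref{sec:lower} show that this variable effectively ranges over an interval of length $Ng_k$. This proves Theorem \ref{thm:ldp}. Section \ref{sec:tba} contains the proof of Theorem \ref{thm:tba}. Constants $C$ do not depend on $N$.

\section{Linear variables for the Toda flow and the volume formula}\label{sec:vol}

The aim of this section is to split the spectral data of a band matrix into conserved quantities and variables which evolve linearly. See \cite{AT} for the spectral theory of the band Toda flow.

After discarding a null set, the spectrum is simple and all $B_m$ are invertible. Write $X=O^*\Lambda O$ with $O$ unitary and $\Lambda=\operatorname{diag}\lambda$. Let $E_m$ be the $m$-th block column of the identity, and set
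\[
v=OE_1B_0,\qquad w=B_NE_N^*O^*,\qquad \Pi=B_N\cdots B_0 .
\]
Denote by $v_i$ the rows of $v$ and by $w_i$ the columns of $w$. Let $\cK=(v,\Lambda v,\dots,\Lambda^{N-1}v)$. The matrix $O^*\cK$ is block upper triangular with diagonal blocks $B_m\cdots B_0$, so $\cK$ is invertible. Hence there is a unique monic matrix polynomial $M$ of degree $N$ with
\begin{equation}\label{eq:null}
v_iM(\lambda_i)=0,\qquad i=1,\dots,n .
\end{equation}

\begin{lemma}\label{lem:data}
We have $M\in\cM_\lambda$, $T=M\Pi^{-1}$ and $R_i=w_iv_i$. The Toda flow extends to the triples $(B_0,X,B_N)$ so that $T$ is constant and $v_i'=\lambda_iv_i$.
\end{lemma}

\begin{proof}
The polynomial $\det M$ is monic of degree $n$ and vanishes at each $\lambda_i$. Next,
\[
T(z)^{-1}=\sum_i\frac{w_iv_i}{z-\lambda_i}=z^{-N}\Pi+O(z^{-N-1}).
\]
By \eqref{eq:null} the function $T^{-1}M$ has no poles, so it equals $\Pi$.

By Symes' formula \cite{Sy}, $X(t)=Q^*XQ$, where $e^{tX}=QS$ is the Gram--Schmidt factorization. Then $O(t)=e^{t\Lambda}OS^{-1}$. Using the diagonal blocks of $S$, put $B_0(t)=S_{11}B_0$ and $B_N(t)=B_NS_{NN}^{-1}$. This gives $v(t)=e^{t\Lambda}v$ and $w(t)=we^{-t\Lambda}$.
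\end{proof}

The next Jacobian is found by comparison with full matrices, as in \cite{DE,RV}. We write $\Delta$ for the Vandermonde determinant.

\begin{lemma}\label{lem:house}
Let $F(\lambda,v,\Pi)\ge0$ be invariant under permutations of the pairs $(\lambda_i,v_i)$ and under multiplication of each $v_i$ by a unit scalar. Then
\[
\int F\,dB_0\,dX\,dB_N=\frac1{n!}\int F\,|\Delta(\lambda)|^\beta|\det\cK|^{-\beta W}\,d\lambda\,dv\,d\Pi ,
\]
where $\Pi$ runs over upper triangular matrices.
\end{lemma}

\begin{proof}
Let $H(Y,y)$ be a unitarily invariant function of a full self-adjoint matrix $Y$ and of $y\in\F^{n\times W}$. We integrate it in two ways.

The first way is to diagonalize $Y$. For the second, take $l=1,\dots,n$ in turn, and rotate the last $n-l+1$ entries of the $l$-th column of $(y\ \,Y)$ into a single entry $b_l$ in row $l$. This reduces $(Y,y)$ to $(X,E_1B_0)$, with $b_{mW+j}=(B_m)_{jj}$. Weyl's formula and polar coordinates give
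\[
\int H\prod_l|b_l|^{\beta(n-l)}dB_0\,dX=\mathrm{const}\int H\,|\Delta(\lambda)|^\beta\,d\lambda\,dv .
\]
Taking $H=e^{-\tr Y^2/2-\tr y^*y}$ and using Mehta's integral, we find that the constant is $1/n!$.

Let $\Pi'=B_{N-1}\cdots B_0$. Then
\[
\prod_l|b_l|^{n-l}=|\det\cK|^W\prod_j|\Pi'_{jj}|^{-j},\qquad dB_N=\prod_j|\Pi'_{jj}|^{-\beta j}d\Pi .
\]
It remains to take $H=|\det\cK|^{-\beta W}\int F\,d\Pi$.
\end{proof}

\begin{lemma}\label{lem:null}
Equation \eqref{eq:null} identifies $\cM_\lambda$ with the subset $\det\cK\neq0$ of $(\mathbb P^{W-1})^n$. If $v_i=\zeta_i(x_i,1)$, then
\[
\Delta(\lambda)(\det\cK)^{-W}dv=\pm\,\omega_\lambda\wedge\bigwedge_i\frac{d\zeta_i}{\zeta_i}.
\]
\end{lemma}

\begin{proof}
For $M\in\cM_\lambda$ each $M(\lambda_i)$ has a one-dimensional left kernel. The rows of the corresponding $\cK$ are eigenvectors of the block companion matrix of $M$ for distinct eigenvalues, so they are independent. This proves the first claim.

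By homogeneity we may set $\zeta_i=1$. Let $\lambda$ vary too, and differentiate \eqref{eq:null}:
\[
v_i\dot M(\lambda_i)=-(\dot x_i,0)M(\lambda_i)-\dot\lambda_i\,v_iM'(\lambda_i).
\]
The left sides form a linear map of $\dot M$ with determinant $(\det\cK)^W$. The $i$-th right side is a linear map of $(\dot x_i,\dot\lambda_i)$ with determinant $\pm(\det M)'(\lambda_i)$. To see this, replace the last row of $M(z)$ by $v_iM(z)$ and differentiate the determinant at $\lambda_i$. Hence $(\det\cK)^WdM=\pm\Delta^2\,dx\wedge d\lambda$. Now divide by $d(\det M)=\pm\Delta\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Multiply $d_PX$ by the laws of $B_0$ and $B_N$, and apply Lemmas \ref{lem:house} and \ref{lem:null}. We have $\prod_{m=0}^N\mathsf w(B_m)=\mathsf w(\Pi)$. With $t_i=|v_i|^2$, Lemma \ref{lem:data} gives
\begin{equation}\label{eq:ends}
\tr B_0^*B_0+\tr B_N^*B_N=\sum_i\bigl(t_i+\|R_i\|^2/t_i\bigr).
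\end{equation}
The linear variables $t_i$ are therefore integrated out by
\begin{equation}\label{eq:bessel}
\int_0^\infty e^{-t-r^2/t}\,\frac{dt}t=2K_0(2r)=2\log^+(1/r)+O(1).
\end{equation}
This is the stated formula, with $\Pi$ triangular and $\mathsf w(\Pi)$ in place of $\phi_P(\Pi)$.

The norms $\|R_i\|$ are unchanged by $\Pi\mapsto Q\Pi$ for $Q\in\K$. So we may integrate over all $\Pi$, after dividing by the Gram--Schmidt Jacobian, which is a constant times $\prod_jr_j^{\beta(W-j)}$. The norms and the measure $d\Pi\,\omega_\lambda$ are also unchanged by $(M,\Pi)\mapsto(Q^{-1}MQ,\Pi Q)$. Averaging over $Q$ produces $\phi_P$.
\end{proof}

For a set $\mathcal A$ of polynomials $T=M\Pi^{-1}$, put
\[
Z_N(\mathcal A)=\frac{C_0}{n!}\int_{\mathcal A}\phi_P(\Pi)\prod_i2K_0(2\|R_i\|)e^{-V(\lambda_i)}\,d\Pi\,\omega_\lambda(dM)\,d\lambda .
\]
This measure is invariant under $T\mapsto Q_1TQ_2$ for $Q_1,Q_2\in\K$. The proof above shows that $Z_N(\mathcal A)=Z_N\Pr(T\in\mathcal A)$ whenever $\mathcal A$ is invariant. This applies to every event defined by $\Gamma^T$.

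We shall use two results of Harish-Chandra \cite[Proposition 7.15]{K}. First, $\phi_P$ is symmetric in $P$, which is why the pressures may be ordered. Second, let $\theta_1\geq\dots\geq\theta_W$ be the singular values of the leading coefficient $\Theta=\Pi^{-1}$ of $T$. For increasing $P$,
\begin{equation}\label{eq:HC}
C^{-1}\leq\phi_P(\Pi)\prod_j\theta_j^{\beta(P_j-j)}\leq C\bigl(1+\log(\theta_1/\theta_W)\bigr)^C .
\end{equation}
The upper bound is his. For the lower bound, reverse the order of $P$, take $\Pi$ diagonal with decreasing entries, and integrate only over $Q$ near the identity.

\medskip\noindent{\bf Example 1.} For $W=1$ the set $\cM_\lambda$ is a point. The manifold of isospectral tridiagonal matrices has volume proportional to
\[
\int_0^\infty r^{\beta P-1}\prod_{i=1}^n2K_0\Bigl(\frac{2r}{\prod_{j\neq i}|\lambda_i-\lambda_j|}\Bigr)\,dr .
\]
For $n=2$, scaling gives a multiple of $|\lambda_1-\lambda_2|^{\beta P}$, in agreement with \cite{DE}.

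\section{The LU factorization and nested coordinates}\label{sec:nested}

We now parametrize $T$ by the zeros of its principal minors and the values of adjacent minors there. Coordinates of this kind are known as Darboux coordinates on monopole spaces and on symplectic leaves of matrix polynomials \cite{FKMM,GKLO,Sh}. We derive what we need directly, because the lower bound requires explicit inversion formulas.

Let $T$ have degree $N$ and an invertible diagonal leading coefficient. Let $T_k$ be its leading $k\times k$ block, and put $a_k=\det T_k$ and $a_0=1$. Call $T$ \emph{generic} if each $a_k$ has simple roots and consecutive $a_k$ are coprime. For $1\le k<W$ write
\[
T_{k+1}=\begin{pmatrix}T_k&\mathbf b\\ \mathbf c&\mathbf d\end{pmatrix},\qquad \x_k=T_k^{-1}\mathbf b,\qquad \y_k=\mathbf c\,T_k^{-1}.
\]
Let $\hat\x_k$ be the column $(-\x_k,1)$ and $\hat\y_k$ the row $(-\y_k,1)$, with $\hat\x_0=\hat\y_0=1$. We pad these vectors with zeros when needed. At a root $u$ of $a_k$, let $\xi(u)$ and $\eta(u)$ be the residues of the last entries of $\x_k$ and $\y_k$.

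\begin{proposition}\label{pro:nested}
For generic $T$ we have
\begin{gather}
T_k^{-1}=\sum_{j=1}^k\frac{a_{j-1}}{a_j}\,\hat\x_{j-1}\hat\y_{j-1},\label{eq:inv}\\
\x_k(z)=\sum_{a_k(u)=0}\frac{\xi(u)\,\hat\x_{k-1}(u)}{z-u},\qquad
\y_k(z)=\sum_{a_k(u)=0}\frac{\eta(u)\,\hat\y_{k-1}(u)}{z-u},\label{eq:rec}\\
\xi(u)\eta(u)=-a_{k-1}(u)\,a_{k+1}(u)/a_k'(u)^2 .\label{eq:prod}
\end{gather}
The generic elements have full measure in $\cM_\lambda$. They correspond bijectively to the generic choices of monic $a_1,\dots,a_{W-1}$, with $\deg a_k=kN$, and of nonzero numbers $\xi(u)$. For $\F=\R$ the $a_k$ must be real and $\xi(\bar u)=\overline{\xi(u)}$. In these coordinates
\[
\omega_\lambda=\pm\bigwedge_{k<W}\ \bigwedge_{a_k(u)=0}du\wedge\frac{d\xi(u)}{\xi(u)} .
\]
\end{proposition}

\begin{proof}
By Schur's complement formula, $T_k^{-1}$ is $T_{k-1}^{-1}\oplus0$ plus the last term of \eqref{eq:inv}. This proves \eqref{eq:inv}. It also shows that the residue of $T_k^{-1}$ at a root $u$ of $a_k$ is $r_ul_u$, where
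\[
r_u=\hat\x_{k-1}(u),\qquad l_u=\frac{a_{k-1}(u)}{a_k'(u)}\,\hat\y_{k-1}(u).
\]
The functions $\x_k$ and $\y_k$ vanish at infinity, so \eqref{eq:rec} follows. Moreover $\xi(u)=l_u\mathbf b(u)$ and $\eta(u)=\tilde\eta(u)a_{k-1}(u)/a_k'(u)$, where $\tilde\eta(u)=\mathbf c(u)r_u$. We also have
\begin{equation}\label{eq:border}
\frac{a_{k+1}}{a_k}=\mathbf d-\mathbf c\,T_k^{-1}\mathbf b=\tilde{\mathbf d}-\sum_u\frac{\xi(u)\tilde\eta(u)}{z-u},
\end{equation}
where $\tilde{\mathbf d}-\mathbf d$ is a polynomial of degree less than $N$ which does not depend on $\mathbf d$. Taking residues gives \eqref{eq:prod}.

Now let $T$ be monic and fix $T_k$. The linear map $\mathbf b\mapsto\xi$ has a square matrix with rows $(u^jl_u)_{0\le j<N}$. The map $\mathbf c\mapsto\tilde\eta$ has a square matrix with columns $(u^ir_u)_{0\le i<N}$. Their product is the block Hankel matrix $(\sum_uu^{i+j}r_ul_u)_{i,j}$. Since $T_k^{-1}=z^{-N}I+O(z^{-N-1})$, its blocks vanish for $i+j<N-1$ and equal $I$ for $i+j=N-1$. So $(\mathbf b,\mathbf c,\mathbf d)\mapsto(\xi,\tilde\eta,\tilde{\mathbf d})$ is a bijection with Jacobian $\pm1$.

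The partial fraction map $a_{k+1}\mapsto(\tilde{\mathbf d},\xi\tilde\eta)$ in \eqref{eq:border} is an affine bijection. Its Jacobian is $\pm\Delta(u)/\prod_ua_k'(u)=\pm\Delta(u)^{-1}$. Thus $a_{k+1}$ and $\xi$ determine exactly one border, and
\[
dT_{k+1}=\pm\frac{dT_k}{\Delta(u)}\wedge da_{k+1}\wedge\bigwedge_u\frac{d\xi(u)}{\xi(u)} .
\]
As $da_k=\pm\Delta(u)\bigwedge du$, induction on $k$ gives the parametrization and the formula for $\omega_\lambda$. The reality conditions follow from uniqueness. Finally, the generic elements form a nonempty Zariski open subset of $\cM_\lambda$, which is irreducible by Lemma \ref{lem:null}.
\end{proof}

For general $T$, factor $\Theta=L\operatorname{diag}(d_1,\dots,d_W)U$, with $L$ and $U$ unit lower and upper triangular. We apply the above to $L^{-1}TU^{-1}=(L^{-1}ML)\operatorname{diag}(d_j)$. Its minors $a_k$ are those of $T$, and have leading coefficients $\alpha_k=d_1\cdots d_k$. Conjugation by $L$ preserves $\omega_\lambda$, and the diagonal factor only rescales $\xi$.

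By Cramer's rule, $\xi(u)a_k'(u)$ and $\eta(u)a_k'(u)$ are the $k\times k$ minors at $u$ obtained from $a_k$ by replacing column $k$, or row $k$, by the next one. Multiplication by $L$ and $U$ changes them by multiples of $a_k(u)=0$. Hence
\begin{equation}\label{eq:minor}
|\xi(u)a_k'(u)|,\ |\eta(u)a_k'(u)|\leq\|{\wedge^k}T(u)\| .
\end{equation}

Put $s(u)=\log|\xi(u)|^2$. Once the phase of $\xi$ is integrated, each root in $Y_k$ contributes $dm_k(u)\,ds(u)$ to $\omega_\lambda$. For a conjugate pair, $|du\wedge d\bar u|$ is twice the area and $|d\xi\wedge d\bar\xi|/|\xi|^2$ becomes $2\pi\,ds$, which explains the factor $4\pi$. We also have
\[
d\Pi=|\det\Theta|^{-2\beta W}d\Theta,\qquad d\Theta=\prod_j|d_j|^{2\beta(W-j)}\,dd_j\;dL\,dU .
\]
Therefore $Z_N(\cdot)$ is the measure
\begin{equation}\label{eq:measure}
C_0\,\Phi\,dL\,dU\prod_{k\le W}\frac{d\alpha_k}{|\alpha_k|^\beta}\ \prod_{k<W}\prod_{u}dm_k(u)\,ds(u)\ \prod_i2K_0(2\|R_i\|)e^{-V(\lambda_i)}d\lambda_i ,
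\end{equation}
where $\Phi=\phi_P(\Pi)\prod_j|d_j|^{\beta(1-2j)}$. The roots at level $k$ form an unordered configuration in $Y_k$ of total degree $kN$. Those at level $W$ are the $\lambda_i$. The phases of the $\xi(u)$ carry uniform probability measures.

\section{The upper bound}\label{sec:upper}

In this section we bound the mass of \eqref{eq:measure} near a point of $\cL$. Roots may escape to infinity, so we work on the Riemann sphere, with chordal distance $q(z,u)=|z-u|/\jp z\jp u$. By the Riesz decomposition, each $\Gamma_k\in\cL_k$ is uniquely
\[
\Gamma_k(z)=k\log\jp z+\kappa_k+\int\log q(z,u)\,d\mu_k(u),
\]
where $\kappa_k\in\R$ and $\mu_k$ is a measure of mass $k$ on the sphere. Here $\kappa_k=\int\Gamma_k\,d\sigma_0$. Convergence in $\cL_k$ means convergence of $\kappa_k$ and weak convergence of $\mu_k$. In particular, the sets $\{|\kappa|\le r\}$ are compact. An inequality $g_k\ge0$ compares two subharmonic functions, so if it holds almost everywhere, it holds wherever $g_k$ is defined.

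Assume for now that $P$ is strictly increasing. Put $p_{W+1}=0$ and
\[
\sigma_k'=\jp u^{\beta(p_k-p_{k+1})\deg u}e^{-\delta_{kW}V},\qquad
\sigma_k=\sigma_k'm_k,\qquad \mathsf p(\kappa)=\beta\sum_jp_j(\kappa_j-\kappa_{j-1}),
\]
with $\kappa_0=0$. For $k<W$ we have $p_{k+1}-p_k>1$. Consequently each $\sigma_k$ gives mass $O(r^b)$ to chordal discs of radius $r$, for some $b>0$. So for small $\epsilon>0$
\begin{equation}\label{eq:frost}
\sup_z\int q(z,u)^{-\epsilon}\,d\sigma_k(u)<\infty .
\end{equation}
It follows that $z\mapsto\log q(z,\cdot)$ is continuous from the sphere to $L^r(\sigma_k)$ for every $r<\infty$. Hence \emph{convergence in $\cL$ implies convergence in every $L^r(\sigma_k)$.}

For a function $\chi$ on the sphere we write $\chi[u]=\int\chi\,d[u]$.

\begin{lemma}\label{lem:dual}
Let $P$ be strictly increasing, and let $\Gamma\in\cL$ have all $g_k\geq0$. Then
\[
\cS(\Gamma)=-\mathsf p(\kappa)+\sum_k\inf_\chi\Bigl(\int g_ke^{\chi[u]}d\sigma_k-\int\chi\,d\mu_k\Bigr),
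\]
where $\chi$ runs over continuous functions on the sphere. If $\cS(\Gamma)>-\infty$, then the functions $\Gamma_k-k\log\jp z$ are bounded.
\end{lemma}

\begin{proof}
The infimum does not change if $\chi$ runs over bounded Borel functions. So it is $-\infty$ unless $\mu_k=[\rho_k]$ for some density $\rho_k$. In that case pointwise minimization gives $\int\rho_k\log(eg_k\sigma_k'/\rho_k)\,dm_k$.

Suppose that all the infima are finite. Testing with truncations of a small multiple of $-\log q(z,\cdot)$, and using \eqref{eq:frost}, we see that $\int\log q(z,u)\,d\mu_k(u)$ is bounded on the sphere. For $z=\infty$ this is the logarithmic moment. Testing with truncations of $V/2$ gives $\int V\rho_W<\infty$. So $\Gamma$ is admissible.

For admissible $\Gamma$ we have $\kappa_k=c_1+\dots+c_k+\int\log\jp u\,d\mu_k$. Expanding $\log\sigma_k'$ now gives \eqref{eq:S}.
\end{proof}

\begin{proposition}\label{pro:upper}
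For arbitrary pressures and every $\Gamma\in\cL$,
\[
\inf_{\mathcal U}\ \limsup_{N\to\infty}\frac1N\log Z_N(\Gamma^T\in\mathcal U)\leq\cS(\Gamma),
\]
where $\mathcal U$ runs over the neighborhoods of $\Gamma$. Moreover $Z_N\le e^{CN}$, and
\[
\limsup_N\frac1N\log Z_N(|\kappa(\Gamma^T)|>r)\to-\infty\qquad\text{as }r\to\infty .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} By \eqref{eq:ends}, the event $\sum_i\|R_i\|>N^2$ has probability at most $Ce^{-N^2}$. Step 5 bounds the mass of its complement by $e^{CN}$, so we may discard this event. Then $\|T(z)^{-1}\|\leq N^2/|\operatorname{Im}z|$, which means
\begin{equation}\label{eq:order}
\gamma_1^T\geq\dots\geq\gamma_W^T\geq\frac1N\log\frac{|\operatorname{Im}z|}{N^2}.
\end{equation}
This settles the local bound unless all $g_k\ge0$, which we now assume.

Next we make the principal minors typical. For a complex matrix $S$ with ${\wedge^k}S\ne0$, and independent Haar distributed $Q_1,Q_2\in\K$,
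\[
\mathbb E\log\bigl(\|{\wedge^k}S\|/|\det(Q_1SQ_2)_k|\bigr)\leq C .
\]
Indeed, generate the two $k$-frames by Gaussian matrices $x_1,x_2$. The function $\det(x_1^*Sx_2)$ is affine in each real Gaussian coordinate $\zeta$, and its coefficients include all $k\times k$ minors of $S$. It suffices to iterate the inequality $\mathbb E\log|a+b\zeta|\geq\log\max(|a|,|b|)-C$.

Put $\psi_k=\frac1N\log|a_k|\le\Gamma_k^T$. By Markov's inequality and the invariance of $Z_N(\cdot)$, we lose at most a factor $2$ by assuming
\begin{equation}\label{eq:good}
\int(\Gamma_k^T-\psi_k)\,d\sigma_0\leq C/N,\qquad \|{\wedge^k}\Theta\|\leq C|\alpha_k|\qquad(1\le k\le W).
\end{equation}
The entries of $L$ and $U$ are minors of $\Theta$ divided by the $\alpha_k$ of the same size. So they are bounded, and $\theta_j\asymp|d_j|$.

Passing from $P$ to $P^\varepsilon$ multiplies $\prod_j\theta_j^{-\beta P_j}$ by $\prod_{i<j}(\theta_i/\theta_j)^{\beta\varepsilon}$, which absorbs the logarithm in \eqref{eq:HC}. Hence $\Phi\le C\prod_j|d_j|^{-\beta p_j}$, where from now on $p_j$, $\sigma_k$ and $\cS$ refer to the strictly increasing pressures $P^\varepsilon$. For fixed $\Gamma$ the value $\cS(\Gamma)$ is affine in $\varepsilon$, or identically $-\infty$. So we may let $\varepsilon\to0$ at the end.

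Let $\kappa=\kappa(\psi)$. Then $|\alpha_k|=e^{N\kappa_k}\prod_u\jp u^{-\deg u}$, and
\begin{equation}\label{eq:weight}
\prod_j|d_j|^{-\beta p_j}\prod_ie^{-V(\lambda_i)}\prod_{k\le W}\prod_udm_k(u)=e^{-N\mathsf p(\kappa)}\prod_{k\le W}\prod_ud\sigma_k(u).
\end{equation}
The integration over the $\alpha_k$ becomes $(2N)^Wd\kappa$.

\emph{Step 2: the conjugate variables.} Suppose that $\Gamma_k^T\leq F_k$, where each $F_k-k\log\jp z$ is a fixed continuous function on the sphere. Let $k<W$. By \eqref{eq:prod} and \eqref{eq:minor}, $s(u)$ lies in an interval which is determined by $F$ and the polynomials $a_l$. Its length is at most $N\ell_k(u)$, where
\[
\ell_k=2(2F_k-\psi_{k-1}-\psi_{k+1})_+ .
\]
At level $W$ we have $\|R_i\|\geq|a_{W-1}(\lambda_i)/a_W'(\lambda_i)|$. Cauchy's estimate on a circle of radius $1/N$ gives $\frac1N\log|a_W'|\le F_W+o(1)$, uniformly on $\C$. So \eqref{eq:bessel} yields $2K_0(2\|R_i\|)\leq N\ell_W(\lambda_i)$, where $\ell_W=2(F_W-\psi_{W-1})_++o(1)$.

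Fix $\delta>0$ and let $G_k=2((AF)_k)_++\delta$. For large $N$ and every $k\le W$,
\begin{equation}\label{eq:ell}
\ell_k\leq G_k\prod_{1\le l\le W,\ |l-k|=1}\Bigl(1+\frac2\delta(F_l-\psi_l)\Bigr).
\end{equation}

\emph{Step 3: the roots.} Fix $\kappa$ and continuous functions $\chi_k$. Let $\mathcal C$ be the set of root configurations such that $\psi_l\le F_l$ and $\|F_l-\psi_l\|_{L^{4W}(\sigma_k)}\leq\tau$ for all $k,l$. We claim that
\begin{equation}\label{eq:poisson}
\frac1N\log\int_{\mathcal C}\prod_k\prod_uN\ell_k(u)e^{\chi_k[u]}d\sigma_k(u)\leq\sum_k\int G_ke^{\chi_k[u]}d\sigma_k+C(\tau+\tau^{2W}).
\end{equation}
Here $C$ depends on $F$ only through a bound for the norms $\|G_k\|_{L^2(\sigma_k)}$.

Consider independent Poisson processes with intensities $NG_ke^{\chi_k[u]}\sigma_k$. Their normalization accounts for the first term. What remains is the expectation of a product of fewer than $2W$ factors, one for each pair $(k,l)$ in \eqref{eq:ell}. We include in the factor $(k,l)$ the indicator of the conditions on level $l$, and apply H\"older's inequality with exponent $2W$. Conditionally on level $l$, the $2W$-th moment of that factor is zero or
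\[
\exp N\int\Bigl(\bigl(1+\tfrac2\delta(F_l-\psi_l)\bigr)^{2W}-1\Bigr)G_ke^{\chi_k[u]}d\sigma_k .
\]
The Cauchy--Schwarz inequality now proves \eqref{eq:poisson}.

\emph{Step 4: the local bound.} Fix $\delta$ and the $\chi_k$. For $t>0$ take
\[
F_k=k\log\jp z+\kappa_k(\Gamma)+t+\int\log\max(q(z,u),t)\,d\mu_k(u).
\]
The truncated kernel is continuous, so all elements of a small neighborhood $\mathcal U$ of $\Gamma$ lie below $F$. As $t\to0$, we have $F\to\Gamma$ and $G_k\to g_k+\delta$ in every $L^r(\sigma_l)$. By \eqref{eq:good}, $\psi$ is within $C/N$ of $\Gamma^T$.

Choose first $t$ and then $\mathcal U$ small. For large $N$ this makes $\tau$ as small as we like. It also ensures that $|\kappa-\kappa(\Gamma)|\le\delta$ and $\sum_u\chi_k[u]\geq N(\int\chi_k\,d\mu_k-\delta)$. By \eqref{eq:measure}, \eqref{eq:weight} and \eqref{eq:poisson}, the quantity to be estimated is at most
\[
-\mathsf p(\kappa(\Gamma))+\sum_k\Bigl(\int(g_k+\delta)e^{\chi_k[u]}d\sigma_k-\int\chi_k\,d\mu_k\Bigr)+C\delta .
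\]
Let $\delta\to0$ and apply Lemma \ref{lem:dual}.

\emph{Step 5: tightness.} For a given $\kappa=\kappa(\psi)$ we may take $F_k=k\log\jp z+\kappa_k+1$, by \eqref{eq:good}. Take also $\delta=1$ and $\chi_k=0$. Then $\tau\le C$ for all configurations, and $G_k\leq C(1+|\kappa|)(1+\log\jp z)$.

We factor out $1+|\kappa|$ for each root and apply Step 3. The mass has density at most $e^{CN}(1+|\kappa|)^{W^2N}e^{-N\mathsf p(\kappa)}$ with respect to $d\kappa$. Integrating \eqref{eq:order} against $\sigma_0$ gives $\kappa_j-\kappa_{j-1}\geq-C$. All $p_j$ are positive, so $\mathsf p(\kappa)\geq|\kappa|/C-C$. Integration over $\kappa$ proves the last two claims.
\end{proof}

\section{The lower bound and the large deviation principle}\label{sec:lower}

We now show that the intervals found above are essentially filled. Call \emph{strata} the sets $\C$, $\R$ or $\mathbb H$ which make up $Y_k$. An admissible $\Gamma$ is \emph{regular} if each $\rho_k$ is bounded, has compact support and charges every stratum, and if $\inf_\C g_k>0$ for all $k$.

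\begin{lemma}\label{lem:approx}
If $\cS(\Gamma)>-\infty$, then there are regular $\Gamma^{(i)}\to\Gamma$ with $\liminf\cS(\Gamma^{(i)})\geq\cS(\Gamma)$.
\end{lemma}

\begin{proof}
We make three successive approximations.

First replace $\Gamma(z)$ by $\frac1{2t}\int_{-t}^t\Gamma(z+x)\,dx$. This preserves admissibility and the $c_j$. It does not decrease the entropy, because $\rho\log(eg/\rho)$ is jointly concave and $m_k$ is invariant under real translations. The term containing $V$ converges as $t\to0$, by dominated convergence. The averaged logarithmic kernel is continuous and equals $\log\jp z+o(1)$ at infinity. Since logarithmic moments are finite, the functions $\int\log q\,d[\rho_k]$ are now continuous on the sphere.

Next add $t(W+1-j)$ to $c_j$. This gives $g_k\geq2t$ and lowers $\cS$ by at most $Ct$.

Finally let $\rho_k^r=\min(\rho_k,r)1_{|u|\leq r}$. The functions $\int\log q\,d[\rho_k^r]$ and $\int\log q\,d[\rho_k-\rho_k^r]$ are upper semicontinuous and have a continuous sum. So both are continuous, and by Dini's theorem the second tends to zero uniformly as $r\to\infty$. Add $r^{-1}1_{|u|\leq1}$ to $\rho_k^r$, normalize the mass, and keep the $c_j$. The resulting functions converge to $\Gamma$ uniformly, so they are regular for large $r$. Since $\rho_k\log\rho_k$ is integrable and $2t\le g_k\le C(1+\log\jp z)$, the values of $\cS$ converge by dominated convergence.
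\end{proof}

\begin{proposition}\label{pro:lower}
For every $\Gamma\in\cL$ and every neighborhood $\mathcal U$ of $\Gamma$,
\[
\liminf_{N\to\infty}\frac1N\log Z_N(\Gamma^T\in\mathcal U)\geq\cS(\Gamma).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} we may assume that $\Gamma$ is regular. On a stratum where $\rho_k$ has mass $\varpi$, draw $r=N\varpi+O(1)$ independent points with density $\rho_k/\varpi$. Choose these numbers so that level $k$ has total degree $kN$. The following hold with probability tending to one.
\begin{enumerate}[(a)]
\item All roots of all levels, including conjugates when $\F=\R$, are at mutual distance at least $N^{-3}$.
\item Uniformly for $|z|\le N$, the sum of $\frac1N\log\max(|z-u|,N^{-3})$ over the $kN$ roots of level $k$ is $\log*[\rho_k](z)+o(1)$.
\item The sums $\frac1N\sum_u\log(g_k/\rho_k)(u)$ and $\frac1N\sum_iV(\lambda_i)$ over the points drawn are within $o(1)$ of $\int\rho_k\log(g_k/\rho_k)\,dm_k$ and $\int V\rho_W\,dx$.
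\end{enumerate}
Item (a) is a union bound, since the densities are bounded. Item (b) follows from Hoeffding's inequality on a net of polynomial size, since the truncated logarithms are $O(\log N)$ and $N^3$-Lipschitz. Item (c) is the law of large numbers.

Take $|\alpha_k|$ between $e^{N(c_1+\dots+c_k)}$ and twice that value. Take the entries of $L$ and $U$ of modulus at most $1$. Call $z$ \emph{distant from level $k$} if $|z|\le N$ and $z$ is at least $N^{-3}$ away from the roots of $a_k$. By (a) and (b), uniformly,
\[
\tfrac1N\log|a_k(z)|=\Gamma_k(z)+o(1),\qquad \tfrac1N\log|a_k'(u)|=\Gamma_k(u)+o(1),
\]
for $z$ distant from level $k$ and for roots $u$ of $a_k$. By \eqref{eq:prod}, the conditions
\begin{equation}\label{eq:box}
|\xi(u)|\leq1,\qquad|\eta(u)|\leq1
\end{equation}
hold for $s(u)$ in an interval of length $N(g_k(u)+o(1))$, whatever the phase of $\xi(u)$.

By Proposition \ref{pro:nested}, every choice satisfying \eqref{eq:box} defines a polynomial $T$. Induction in \eqref{eq:rec}, using (a), bounds $\x_k$ and $\y_k$ by $N^C$ at points distant from level $k$. We draw two conclusions from \eqref{eq:inv}.

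First, $\|R_i\|\leq N^C|a_{W-1}(\lambda_i)/a_W'(\lambda_i)|$. Hence $2K_0(2\|R_i\|)\geq N(g_W(\lambda_i)+o(1))$, by \eqref{eq:bessel}.

Second, let $z$ be distant from all levels. Then $T(z)^{-1}$ is $\operatorname{diag}(a_{j-1}/a_j)$ multiplied on both sides by unit triangular matrices with entries $O(N^C)$. Since $\gamma_1>\dots>\gamma_W$, we get $\Gamma^T(z)=\Gamma(z)+o(1)$. The remaining points have $\sigma_0$-measure $o(1)$, and the functions $\Gamma_k^T-\kappa_k(\Gamma^T)$ are bounded in $L^2(\sigma_0)$. So $\Gamma^T\in\mathcal U$ for large $N$.

Because $c_1>\dots>c_W$, we have $\theta_j\asymp|d_j|\asymp e^{Nc_j}$. Then \eqref{eq:HC} gives $\Phi\geq C^{-1}e^{-\beta N\sum p_jc_j}$. Inserting these estimates in \eqref{eq:measure}, we obtain
\[
Z_N(\Gamma^T\in\mathcal U)\geq e^{-\beta N\sum p_jc_j+o(N)}\prod_{\text{strata}}\frac{(N\varpi)^r}{r!}\ \mathbb E\Bigl[1_{\text{(a)--(c)}}\,e^{-\sum V(\lambda_i)}\prod_{k,u}\frac{g_k(u)}{\rho_k(u)}\Bigr].
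\]
By Stirling's formula and (c), the right side is $e^{N\cS(\Gamma)+o(N)}$.
\end{proof}

We recall that the energy $\mathcal I(\mu,\mu')=-\iint\log q\,d\mu\,d\mu'$ is positive definite on signed measures of finite energy. For measures of total mass zero with finite logarithmic moment, $q$ may be replaced by $|z-u|$.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
The functional $\cS$ is finite somewhere: take bounded densities with compact support, and make $c_W$ and all $c_j-c_{j+1}$ large. Propositions \ref{pro:upper} and \ref{pro:lower} give matching local bounds and exponential tightness. By the standard covering argument \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, $\cS$ has compact superlevel sets, and $Z_N(\Gamma^T\in\cdot)$ obeys the large deviation bounds on all open and closed sets. Applying them to $\cL$ itself identifies the free energy, and (i) follows.

The spectral measure is $\mu_W(\Gamma^T)$, so (ii) follows by contraction. Both the laws and the domain of $I$ are carried by measures on $\R$, so the principle holds in that space.

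Concavity is clear, because $\rho_k$, $g_k$ and $c_j$ are affine in $\Gamma$. Let $\Gamma$ and $\tilde\Gamma$ be two maximizers. The function $\rho\log(eg/\rho)$ is strictly concave except along rays. So $(\rho_k,g_k)$ and $(\tilde\rho_k,\tilde g_k)$ lie on a common ray $m_k$-almost everywhere, and $(\rho_k-\tilde\rho_k)(g_k-\tilde g_k)\geq0$. The measures $\tau_k=[\rho_k-\tilde\rho_k]$ have mass zero. They have finite energy by Lemma \ref{lem:dual}, applied to $P^\varepsilon$. Thus
\[
0\leq\sum_k\int(g_k-\tilde g_k)\,d\tau_k=-2\sum_{k,l}A_{kl}\,\mathcal I(\tau_k,\tau_l).
\]
Since $A$ and $\mathcal I$ are positive definite, $\rho=\tilde\rho$. Then $g_k-\tilde g_k$ is a constant which vanishes where $\rho_k>0$, so $\Gamma=\tilde\Gamma$. Almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

\section{The nested thermodynamic Bethe ansatz}\label{sec:tba}

We identify the maximizer by convex duality. The delicate point is that the solution of the linear equations is nonnegative.

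\begin{proof}[Proof of Theorem \ref{thm:tba}]
\emph{The nonlinear equations.} Write $\bar\nu_k=[\nu_k/\deg]$. Among densities with $\int\nu_k\,dm_k=\frac\beta2(p_1+\dots+p_k)$, minimize
\[
\sum_k\int\frac{\nu_k}{\deg}\log\frac{\nu_k}{e\,\sigma_k'}\,dm_k+\sum_{k,l}A_{kl}\,\mathcal I(\bar\nu_k,\bar\nu_l).
\]
The first term is strictly convex and has weakly compact sublevel sets in $L^1$. On each of these sets the functions $\int\log q\,d\bar\nu_k$ are uniformly bounded, by \eqref{eq:frost} and the entropy inequality. So the second term, which is convex and nonnegative, is norm continuous there, and hence weakly lower semicontinuous. It follows that there is a unique minimizer.

The minimizer also minimizes the first term plus the linearization of the second. Therefore
\[
\frac1{\deg}\log\frac{\nu_k}{\sigma_k'}=2\sum_lA_{kl}\int\log q\,d\bar\nu_l+\mathrm{const}.
\]
We have $2\sum_lA_{kl}\bar\nu_l(\C)=\beta(p_k-p_{k+1})$, so the terms in $\log\jp u$ cancel and this is \eqref{eq:tba}. Conversely, a solution of \eqref{eq:tba} is a critical point, and so is the minimizer. This proves (i). Note that $\nu_k\asymp\sigma_k'$.

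\emph{Duality.} For admissible $\Gamma$ we have
\[
\rho_k\log(eg_k/\rho_k)\leq\nu_kg_k-\rho_k\log\nu_k ,
\]
with equality exactly when $\rho_k=\nu_kg_k$. By Fubini's theorem and \eqref{eq:tba},
\begin{align*}
\sum_k\int\nu_kg_k\,dm_k&=\beta\sum_jp_jc_j+\sum_k\int2(A\Psi)_k\,d[\rho_k],\\
\sum_k\int\rho_k\log\nu_k\,dm_k&=\sum_k\int2(A\Psi)_k\,d[\rho_k]-\int V\rho_W\,dx-\sum_kkf_k .
\end{align*}
So $\cS(\Gamma)\leq\sum_kkf_k$, with equality if and only if $\rho_k=\nu_kg_k$ for all $k$. To prove (ii) it remains to find one admissible solution of these equations.

\emph{The linear equations.} For $g\in\bigoplus_kL^2(\nu_km_k)$ put $\tau_k=[\nu_kg_k]$, and consider the bounded quadratic form
\[
\sum_k\int\deg u\ \nu_kg_k^2\,dm_k-2\sum_{k,l}A_{kl}\iint\log|z-u|\,d\tau_k\,d\tau_l .
\]
It is coercive on the subspace where all $\tau_k(\C)=0$. So it has a minimizer subject to $\tau_k(\C)=k$. Since $A$ is invertible, the Euler--Lagrange equations say that $g=2A\Gamma$, with $\Gamma_k=\mathrm{const}+\log*\tau_k$. This formula extends $g$ to $\C$. By \eqref{eq:frost} and the Cauchy--Schwarz inequality, the $\tau_k$ have finite energy and the functions $\Gamma_k-k\log\jp z$ are continuous on the sphere.

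Let $\Omega_k=\{g_k<0\}$, and let $t_k=-\tau_k(\Omega_k)\ge0$ be the mass of the negative part of $\tau_k$. The Laplacian of $g_k$ is $4\pi(A\tau)_k$. For $k<W$ this holds on the whole sphere. For $k=W$ the set $\Omega_W$ is bounded, because $g_W\to\infty$. In both cases we can test against $h(g_k)$, where $h(x)=\min(1,\max(0,-x/\epsilon))$:
\[
4\pi\int h(g_k)\,d(A\tau)_k=-\int h'(g_k)|\nabla g_k|^2\geq0 .
\]
Let $\epsilon\to0$. The off-diagonal entries of $A$ are nonpositive and $\tau_l(\Omega_k)\ge-t_l$, so
\[
0\leq(A\tau)_k(\Omega_k)\leq-(At)_k .
\]
Hence $\sum_kt_k(At)_k\leq0$, which forces $t=0$.

Thus $g_k\ge0$ on $Y_k$. For $k<W$ this gives $g_k\ge0$ on $\C$, using conjugation symmetry if $\F=\R$. The function $g_W$ is superharmonic off the real axis and tends to infinity, so it is nonnegative by the minimum principle. Therefore $\Gamma$ is admissible, and (ii) is proved.

\emph{Coincident pressures.} By H\"older's inequality the limiting free energy is convex in $P\in(0,\infty)^W$. It is finite, so it is continuous. Let $\cS_\varepsilon$ be the functional for $P^\varepsilon$ and let $\Gamma^\varepsilon$ be its maximizer. Since $\cS_\varepsilon$ is affine in $\varepsilon$,
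\[
\cS_0(\Gamma^\varepsilon)\geq2\max\cS_\varepsilon-\max\cS_{2\varepsilon}\longrightarrow\max\cS_0 .
\]
The superlevel sets of $\cS_0$ are compact and its maximizer is unique, so $\Gamma^\varepsilon\to\Gamma^*$.
\end{proof}

\noindent{\bf Remark 1.} (Two consequences) Let the pressures be distinct. Since $g_W\sim2\log|x|$, the density of states has the exact tail
\[
\rho_W^*(x)\sim2e^{-f_W}|x|^{\beta(P_W+W-1)}e^{-V(x)}\log|x| .
\]
For $\F=\C$, taking the Laplacian of \eqref{eq:tba} off the real axis gives
\[
\partial\bar\partial\log\nu_k=2\nu_k-\nu_{k-1}-\nu_{k+1},\qquad1\leq k<W,
\]
where $\nu_0$ and $\nu_W$ are read as zero. So the equilibrium of the band Toda lattice is governed by the two-dimensional Toda equations in the spectral plane.

\medskip\noindent{\bf Remark 2.} (Comparison with earlier results) For $W=1$, equation \eqref{eq:tba} reads $\log\nu=2\log*\nu-V-f$. This is the equation of \cite{Sp,GM}, obtained here without comparison with a $\beta$-ensemble.

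For several channels, the density of states \cite{FL} and the Lyapunov exponents \cite{Gr} of the Schr\"odinger operator with matrix white noise were recently computed from a Riccati diffusion. That method uses the independence of the noise, whereas the entries in \eqref{eq:gibbs} are dependent for a general $V$.

Our bandwidth is fixed, and our estimates are not uniform in $W$. We therefore make no claim about the regime $W\to\infty$ studied in \cite{Dr}.

\end{document}
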